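\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{\sc A characterization of the Harnack inequality for mixed local and nonlocal quasilinear elliptic equations}
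\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum of a local operator of $p$-Laplace type and a nonlocal operator generated by a symmetric, possibly singular, jump measure with a uniform L\'evy bound.
For every $1<p<\infty$, we prove that the scale invariant Harnack inequality holds if and only if the jump measure satisfies a relative Morrey condition with an exponent larger than $n-p$.
The previously known pointwise conditions on the kernel fall under the exponent $n$.
The same condition characterizes a local boundedness estimate with an averaged tail, and it implies that all weak solutions are locally H\"older continuous.
Solutions may change sign and are not assumed to be bounded.
Sufficiency is proved by Moser iteration with a trace inequality, and necessity by a Wolff potential estimate that improves itself over the scales.
\medskip

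\noindent Keywords: Mixed local and nonlocal $p$-Laplace equation, Harnack inequality, necessary and sufficient condition, singular jump measure, Morrey condition, Wolff potential, tail estimate.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:} 35B45, 35B65, 35J92, 35R09, 31C45.
\end{abstract}

\section{Introduction}
The purpose of this article is to determine all nonlocal terms, within a natural class, for which the Harnack inequality holds for the equation
\begin{equation}\label{maineqn}
-\dive\ba(x,\nabla u)+\mathcal{L}(u)=0\text{ in }\Omega,\quad 1<p<\infty,
\end{equation}
where $\Omega\subset\R^n$ is open and $n\ge2$. The local part is given by a Carath\'eodory field with
\begin{equation}\label{field}
\ba(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p,\quad|\ba(x,\xi)|\le\Lambda|\xi|^{p-1},\quad(\ba(x,\xi)-\ba(x,\zeta))\cdot(\xi-\zeta)\ge0
\end{equation}
for some $\Lambda\ge1$. The nonlocal part acts on test functions by
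\[
\langle\mathcal{L}(u),\phi\rangle=\int_{\R^n\times\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\phi(x)-\phi(y))\,d\mu(x,y).
\]
The jump measure $\mu$ is a symmetric Borel measure on $\R^n\times\R^n$ with no mass on the diagonal. Our only standing assumption on it is the L\'evy bound
\begin{equation}\label{levy}
\int_{A\times\R^n}\min\{|x-y|,R_0\}^p\,d\mu\le\Lambda|A|\quad\text{for all Borel sets }A\subset\R^n,
\end{equation}
where $R_0>0$ is fixed. If $\mu$ is translation invariant, such a bound is necessary for test functions to have finite energy. The model equation $-\Delta_pu+(-\Delta_p)^su=0$ belongs to the case
\begin{equation}\label{kernel}
\ba(x,\xi)=|\xi|^{p-2}\xi,\quad d\mu=K(x,y)\,dx\,dy,\quad K(x,y)\approx|x-y|^{-n-ps},\quad0<s<1.
\end{equation}

We first review what is known. In the case \eqref{kernel}, Garain-Kinnunen \cite{GK} proved local boundedness, H\"older continuity and a Harnack inequality with a tail term, building on the nonlocal theory of Di Castro-Kuusi-Palatucci \cite{DKP}. Gradient regularity is due to De Filippis-Mingione \cite{DM}. Recent extensions treat weighted equations \cite{BD,BG} and superpositions of fractional orders \cite{BGKL}.

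For general jump measures, the weak and the full Harnack inequality behave differently. The weak Harnack inequality and H\"older continuity of bounded solutions need only an upper bound on the rate of long jumps; see Hu-Yu \cite{HY} for $p=2$ and Chen-Yu \cite{CY} for $1<p<\infty$. The full Harnack inequality can fail, even in the presence of a diffusion, as was observed by Foondun \cite{Fo}. The most general sufficient condition that we know of for nonlinear equations is that of Chen-Yu \cite{CY}. They work on metric measure spaces and assume the upper jumping smoothness condition, which in $\R^n$ asks for a density $K$ with
\begin{equation}\label{UJS}
K(x,y)\le C\fint_{B_r(x)}K(z,y)\,dz\quad\text{for small }r\le\tfrac12|x-y|.
\end{equation}
This condition also enters the characterization of the parabolic Harnack inequality in Chen-Kumagai-Wang \cite{CKW}. For linear operators in nondivergence form, Chen-Meng \cite{CM} recently proved the Harnack inequality under a pointwise comparability condition on the jump kernel. A necessary and sufficient condition was found by Bogdan-Sztonyk \cite{BS} for the generators of symmetric stable processes, which are linear, translation invariant, homogeneous and purely nonlocal. It is a relative Kato condition on the L\'evy measure. The problem of reading the elliptic Harnack inequality off the jump kernel is discussed further by Malmquist \cite{Ma}.

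We solve this problem for \eqref{maineqn}. Call a ball $B_r(x_0)$ \emph{admissible} if $B_r(x_0)\subset\Omega$ and $r\le R_0$. We say that $\mu$ satisfies the \emph{relative Morrey condition} with exponent $\lambda$ if there is $\Gamma\ge1$ such that
\begin{equation}\label{M}\tag{$\mathrm{M}_\lambda$}
\mu(B_\rho(x_0)\times E)\le\Gamma\Big(\frac\rho r\Big)^\lambda\mu(B_r(x_0)\times E)
\end{equation}
whenever $B_{2r}(x_0)$ is admissible, $0<\rho\le r$ and $E\subset\R^n\setminus B_{2r}(x_0)$ is a Borel set. Our results are as follows.
\begin{itemize}
\item Harnack inequality (Theorem \ref{harnack}). If \eqref{M} holds with some $\lambda>n-p$, then
\[
\esssup_{B_{r/2}(x_0)}u\le c\essinf_{B_r(x_0)}u+c\,\Tail(u_-;x_0,2r)
\]
for every weak solution that is nonnegative in an admissible ball $B_{2r}(x_0)$. The tail (Definition \ref{deftail}) is only an average over the ball. In the case \eqref{kernel}, this is \cite[Theorem 8.3]{GK}.
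\item Characterization (Theorem \ref{main}), which is the main result. Conversely, the Harnack inequality for bounded, globally nonnegative solutions implies \eqref{M} with some $\lambda>n-p$. In particular, its validity does not depend on $\ba$ and is preserved when $\mu$ is replaced by a comparable measure. For $p>n$ it holds for every $\mu$.
\item Local boundedness (Theorem \ref{locbd}) and H\"older continuity (Theorem \ref{holder}) with the averaged tail, under the same condition. For the local boundedness estimate the condition is again necessary.
\item Exact thresholds in examples (Section \ref{secex}). For instance, the sum of $-\Delta_p$ and the one-dimensional fractional $p$-Laplacians in the $n$ coordinate directions satisfies the Harnack inequality if and only if $p>n-1$.
\end{itemize}

Each of \eqref{kernel}, \eqref{UJS} and, for symmetric kernels, the condition in \cite{CM} implies $(\mathrm{M}_n)$. We thus lower the exponent from $n$ to any number above $n-p$, and show that it cannot be lowered further. We are not aware of either direction in the literature, even for $p=2$. Our setting is Euclidean, symmetric and has a local part, so it does not include the metric spaces of \cite{CY} or the operators of \cite{BS,CM}.

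Several tools are borrowed. For sufficiency we use the iteration of Moser in the form given by Trudinger \cite{Tr}. We treat the long jumps as a potential in a Morrey class, as is done for lower order terms of local equations in \cite{RZ}, with a trace inequality of the type proved by Adams \cite{Ad}. For necessity we test the Harnack inequality on harmonic measures, as in \cite{BS}. In place of the Green function used there, we adapt the lower Wolff potential estimate of Kilpel\"ainen-Mal\'y \cite{KM}. The two directions meet because the resulting Wolff potential condition holds at every scale for the same set $E$, and this forces a power decay.

Section 2 contains the definitions and basic properties of the tails, and Section 3 the energy estimates. Local boundedness, the weak Harnack inequality and H\"older continuity occupy Sections 4, 5 and 6. Section 7 gives a tail estimate that is used in both directions of the characterization, which is proved in Section 8. Examples are collected in Section 9.

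\section{Preliminaries}
Conditions \eqref{field} and \eqref{levy} are always in force, while \eqref{M} is assumed only where stated. We write $A^c=\R^n\setminus A$, $B_r=B_r(0)$ and $t_\pm=\max\{\pm t,0\}$. Note that $(\mathrm{M}_0)$ always holds, and that \eqref{M} becomes weaker as $\lambda$ decreases. There is therefore no loss in working, throughout Sections 2--7 and in Theorem \ref{harnack}, with an exponent $\lambda$ such that
\begin{equation}\label{lambda}
0\le\lambda\le n\quad\text{and}\quad\varepsilon:=\lambda-n+p>0.
\end{equation}
Unless otherwise indicated, constants $c$ depend only on $n,p,\Lambda,\lambda$, and also on $\Gamma$ when \eqref{M} is assumed. They do not depend on $R_0$.

By \eqref{levy} and symmetry, $\mu(Z\times\R^n)=\mu(\R^n\times Z)=0$ if $|Z|=0$, so the choice of Borel representatives is irrelevant. Moreover, for $g\ge0$ and $0<\delta\le R_0$,
\begin{equation}\label{basic}
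\int g(x)\min\Big\{1,\frac{|x-y|}\delta\Big\}^p\,d\mu\le\Lambda\delta^{-p}\int_{\R^n}g\,dx,
\end{equation}
and the same is true with $g(y)$ in place of $g(x)$.

\begin{Lemma}\label{embed}
If $B$ is a ball of radius at most $R_0$ and $u\in W^{1,p}(B)$, then
\[
\int_{B\times B}|u(x)-u(y)|^p\,d\mu\le c\int_B|\nabla u|^p\,dx.
\]
\end{Lemma}

\begin{proof}
By \cite[Theorem 1]{Ha}, there is $g\ge0$ with $\|g\|_{L^p(B)}\le c\|\nabla u\|_{L^p(B)}$ such that $|u(x)-u(y)|\le|x-y|(g(x)+g(y))$ for $x,y\in B$ outside a null set. Since $|x-y|\le2\min\{|x-y|,R_0\}$ on $B\times B$, the claim follows from \eqref{levy} and symmetry.
\end{proof}

We use the notation $\cA(u(x,y))=|u(x)-u(y)|^{p-2}(u(x)-u(y))$ and
\[
\cE(u,\phi)=\int\ba(x,\nabla u)\cdot\nabla\phi\,dx+\int\cA(u(x,y))(\phi(x)-\phi(y))\,d\mu.
\]

\begin{Definition}\label{defsol}
Let $U\subset\Omega$ be open. Let $u$ be a Borel function on $\R^n$ with $u\in W^{1,p}_{\loc}(U)$ and
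\[
\int_{B'\times B^c}|u(y)|^{p-1}\,d\mu<\infty\quad\text{for all concentric balls }B'\Subset B\Subset U.
\]
We call $u$ a weak subsolution (supersolution) of \eqref{maineqn} in $U$ if $\cE(u,\phi)\le0$ ($\ge0$) for every bounded nonnegative $\phi\in W^{1,p}(\R^n)$ with compact support in $U$. A weak solution is a function that is both.
\end{Definition}

If $\phi$ is supported in a ball $B\Subset U$, then symmetry gives
\begin{equation}\label{split}
\begin{split}
\cE(u,\phi)&=\int_B\ba(x,\nabla u)\cdot\nabla\phi\,dx+\int_{B\times B}\cA(u(x,y))(\phi(x)-\phi(y))\,d\mu\\
&\qquad+2\int_{B\times B^c}\cA(u(x,y))\phi(x)\,d\mu=I_1+I_2+I_3.
\end{split}
\end{equation}
Lemma \ref{embed}, \eqref{basic} and a partition of unity show that the integrals in $\cE(u,\phi)$ converge absolutely. The integrability condition in Definition \ref{defsol} holds for bounded functions, so the solutions considered in \cite{GK} are included. Constants may be added to solutions. Passing to $-u$ interchanges subsolutions and supersolutions and replaces $\ba$ by $-\ba(x,-\xi)$, which also satisfies \eqref{field}.

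For a Borel measure $\nu$ on $\R^n$, let
\[
\|\nu\|_\lambda=\sup_{z\in\R^n,\,0<\rho\le1}\rho^{-\lambda}\nu(B_\rho(z)).
\]

\begin{Definition}\label{deftail}
The averaged tail and the Morrey tail of $u$ are given by
\begin{align*}
\Tail(u;x_0,r)^{p-1}&=r^{p-n}\int_{B_{3r/4}(x_0)\times B_r(x_0)^c}|u(y)|^{p-1}\,d\mu,\\
\Tail_\lambda(u;x_0,r)^{p-1}&=\sup_{z\in\R^n,\,0<\rho\le r}r^{p-n}\Big(\frac r\rho\Big)^\lambda\int_{(B_\rho(z)\cap B_{2r/3}(x_0))\times B_r(x_0)^c}|u(y)|^{p-1}\,d\mu.
\end{align*}
\end{Definition}

\begin{Remark}\label{scaling}
Consider the substitution $x=x_0+rx'$. Replace $\ba$ by $r^{p-1}\ba(x_0+rx',\xi/r)$, the measure $\mu$ by $r^{p-n}$ times its image in the new variables, and $R_0$ by $R_0/r$. This preserves the equation, both tails and the constants $\Lambda$ and $\Gamma$. In the proofs we may therefore normalize an admissible ball to be $B_1$, and then $R_0\ge1$.
\end{Remark}

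\begin{Remark}\label{GKcase}
In the case \eqref{kernel}, conditions \eqref{levy} and $(\mathrm{M}_n)$ hold with $R_0=2$, because $K(x,y)\approx|y-x_0|^{-n-ps}$ for $x\in B_r(x_0)$ and $y\notin B_{2r}(x_0)$. If $u\ge0$ in $B_R(x_0)$ and $2r\le R$, then
\[
\Tail(u_-;x_0,2r)^{p-1}\approx r^p\int_{B_R(x_0)^c}\frac{u_-(y)^{p-1}}{|y-x_0|^{n+ps}}\,dy,
\]
so $\Tail(u_-;x_0,2r)$ is comparable to the error term in \cite[Theorem 8.3]{GK}.
\end{Remark}

The relative Morrey condition enters the sufficiency proof only through the following lemma.

\begin{Lemma}\label{morrey}
Assume \eqref{M}. Let $B_1$ be admissible, $0<\sigma<\sigma+2\delta\le\tau\le1$ and $g\ge0$. Then the measure $\nu(A)=\int_{(A\cap B_\sigma)\times B_\tau^c}g(y)\,d\mu$ satisfies
\[
\|\nu\|_\lambda\le\Gamma\Big(\frac2\delta\Big)^\lambda\int_{B_{\sigma+\delta}\times B_\tau^c}g(y)\,d\mu.
\]
In particular, for every admissible ball $B_r(x_0)$,
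\begin{equation}\label{tailcomp}
\Tail_\lambda(u;x_0,r)\le c\,\Tail(u;x_0,r).
\end{equation}
\end{Lemma}

\begin{proof}
Denote the integral on the right by $I$. If $2\rho>\delta$, then $\nu(B_\rho(z))\le I\le(2\rho/\delta)^\lambda I$. Suppose that $2\rho\le\delta$ and that $B_\rho(z)$ contains a point $z'\in B_\sigma$. Then $B_\rho(z)\subset B_{2\rho}(z')$, $B_\delta(z')\subset B_{\sigma+\delta}$ and $B_{2\delta}(z')\subset B_\tau$. We apply \eqref{M} with center $z'$ and radii $2\rho$ and $\delta$ to the sets $E=\{g>t\}\setminus B_\tau$, and integrate in $t$. This gives $\nu(B_\rho(z))\le\Gamma(2\rho/\delta)^\lambda I$. For \eqref{tailcomp}, normalize and take $\sigma=\frac23$, $\delta=\frac1{12}$ and $\tau=1$.
\end{proof}

\begin{Lemma}\label{growth}
Let $r\le R_0$. If $|g(y)|\le b\min\{|y-x_0|,R_0\}/r$ for almost every $y\notin B_r(x_0)$, then $\Tail_\lambda(g;x_0,r)\le cb$.
\end{Lemma}

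\begin{proof}
For $x\in B_{2r/3}(x_0)$ and $y\notin B_r(x_0)$ we have $r\le\min\{|y-x_0|,R_0\}\le3\min\{|x-y|,R_0\}$. Hence $|g(y)|^{p-1}\le3^pb^{p-1}r^{-p}\min\{|x-y|,R_0\}^p$. It remains to use \eqref{levy} and $\lambda\le n$.
\end{proof}

We also need an elementary case of the trace inequalities of Adams \cite{Ad}.

\begin{Lemma}\label{trace}
Let $\nu$ be a Borel measure that vanishes on Lebesgue null sets and has $\|\nu\|_\lambda<\infty$. For $f\in W^{1,p}(\R^n)$ and $0<t\le1$,
\[
\int|f|^p\,d\nu\le c\|\nu\|_\lambda\Big(t^\varepsilon\int|\nabla f|^p\,dx+t^{\varepsilon-p}\int|f|^p\,dx\Big).
\]
\end{Lemma}

\begin{proof}
Let $\rho_k=2^{-k}t$. At every Lebesgue point of $f$, the Poincar\'e inequality gives
\[
|f(x)|\le\fint_{B_t(x)}|f|\,dz+c\sum_{k=0}^\infty\rho_k\fint_{B_{\rho_k}(x)}|\nabla f|\,dz.
\]
By Jensen's inequality and Fubini's theorem, for $g\ge0$ and $\rho\le1$ we have
\[
\int\Big(\fint_{B_\rho(x)}g\,dz\Big)^p\,d\nu(x)\le c\rho^{-n}\int g(z)^p\nu(B_\rho(z))\,dz\le c\|\nu\|_\lambda\rho^{\varepsilon-p}\int g^p\,dz.
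\]
Minkowski's inequality in $L^p(\nu)$ and $\sum_k\rho_k^{\varepsilon/p}\le ct^{\varepsilon/p}$ complete the proof.
\end{proof}

\section{Energy estimates}
The nonlocal terms are handled by a form of the discrete Picone inequality; compare with Brasco-Franzina \cite{BF}.

\begin{Lemma}\label{picone}
Let $h$ be a positive monotone Lipschitz function on $[t_1,t_2]$ with $h^p\le S|h'|^{p-1}$ almost everywhere, where $S$ is a constant. Let $h_{\min}$ and $h_{\max}$ be its extreme values. Then, for $\xi,\zeta\ge0$,
\[
(t_2-t_1)^{p-1}(h_{\min}\xi^p-h_{\max}\zeta^p)\le(p-1)^{p-1}S|\xi-\zeta|^p.
\]
\end{Lemma}

\begin{proof}
We have
\[
G:=h_{\min}^{-\frac1{p-1}}-h_{\max}^{-\frac1{p-1}}=\frac1{p-1}\int_{t_1}^{t_2}h^{-\frac p{p-1}}|h'|\,dt\ge\frac{t_2-t_1}{(p-1)S^{\frac1{p-1}}}.
\]
H\"older's inequality for a sum of two terms gives
\[
\xi^p\le(\zeta+|\xi-\zeta|)^p\le\big(h_{\max}^{-\frac1{p-1}}+G\big)^{p-1}\big(h_{\max}\zeta^p+G^{1-p}|\xi-\zeta|^p\big).
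\]
The first factor on the right equals $1/h_{\min}$, and the claim follows.
\end{proof}

To concentric balls $D'=B_{\sigma'}(z)$ and $D=B_\sigma(z)$ with $0<\sigma'<\sigma\le1\le R_0$ we associate
\begin{equation}\label{cutoff}
\delta=\frac{\sigma-\sigma'}3\quad\text{and}\quad\psi(x)=\min\Big\{1,\frac{(\sigma'+\delta-|x-z|)_+}\delta\Big\}.
\end{equation}
Thus $\psi=1$ in $D'$, $\psi=0$ outside $B_{\sigma-2\delta}(z)$ and $|\nabla\psi|\le1/\delta$. By \eqref{basic}, for $g\ge0$,
\begin{equation}\label{cutest}
\int_{D\times D}(g(x)+g(y))|\psi(x)-\psi(y)|^p\,d\mu+\int_{D\times D^c}g(x)\psi(x)^p\,d\mu\le c\delta^{-p}\int_Dg\,dx.
\end{equation}

\begin{Lemma}\label{energysub}
Let $u$ be a weak subsolution in the admissible ball $B_1$. Let $0<d<m$ and $\beta\ge1$, and set $v=\max\{u,d\}$ and $w=v\min\{v,m\}^{(\beta-1)/p}$. Let $\delta$ and $\psi$ be associated with $B_{\sigma'}$ and $B_\sigma$, where $\sigma<1$, and put
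\[
\nu(A)=d^{1-p}\int_{(A\cap B_{\sigma-2\delta})\times B_\sigma^c}u_+(y)^{p-1}\,d\mu.
\]
Then, with $c=c(p,\Lambda)$,
\[
\int_{B_\sigma}|\nabla w|^p\psi^p\,dx\le c\beta^p\Big(\delta^{-p}\int_{B_\sigma}w^p\,dx+\int w^p\psi^p\,d\nu\Big).
\]
\end{Lemma}

\begin{proof}
For $t\ge d$, let $h(t)=t\min\{t,m\}^{\beta-1}-d^\beta$ and $W(t)=t\min\{t,m\}^{(\beta-1)/p}$. Both functions are increasing and Lipschitz, and $h(d)=0$. Since $h'(t)\ge\min\{t,m\}^{\beta-1}$, we have
\begin{equation}\label{hW}
h^p\le W^p(h')^{p-1},\quad(W')^p\le\beta^ph'\quad\text{and}\quad h\le d^{1-p}W^p.
\end{equation}
Let $\phi=h(v)\psi^p$, test with $\phi_k=\min\{h(v),k\}\psi^p$, and use \eqref{split} with $B=B_\sigma$.

\noindent\textbf{Estimate of $I_3$:} If $\phi_k(x)>0$, then $u(x)>0$ and so $\cA(u(x,y))\ge-u_+(y)^{p-1}$. By \eqref{hW},
\[
I_3\ge-2\int w^p\psi^p\,d\nu\quad\text{for every }k.
\]
Since $\phi_k\to\phi$ in $W^{1,p}(B_\sigma)$, Lemma \ref{embed} allows us to pass to the limit in $I_1$ and $I_2$. From now on these two terms are taken with $\phi$, and $I_1+I_2\le2\int w^p\psi^p\,d\nu$.

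\noindent\textbf{Estimate of $I_1$:} By \eqref{field}, Young's inequality and \eqref{hW},
\[
I_1\ge\frac1{2\Lambda}\int_{B_\sigma}h'(v)|\nabla v|^p\psi^p\,dx-c\int_{B_\sigma}w^p|\nabla\psi|^p\,dx
\ge\frac1{2\Lambda\beta^p}\int_{B_\sigma}|\nabla w|^p\psi^p\,dx-c\delta^{-p}\int_{B_\sigma}w^p\,dx.
\]
\textbf{Estimate of $I_2$:} The integrand is symmetric, so consider $u(x)>u(y)$. If $u(y)\le d$, then $\phi(y)=0$ and the integrand is nonnegative. Otherwise, Lemma \ref{picone} on $[u(y),u(x)]$ with $S=w(x)^p$ shows that it is at least $-cw(x)^p|\psi(x)-\psi(y)|^p$. By \eqref{cutest}, $I_2\ge-c\delta^{-p}\int_{B_\sigma}w^p\,dx$.

The three estimates together give the claim.
\end{proof}

For supersolutions we keep the term produced by the positive part of $u$ outside the ball. It will give the tail estimate in Section 7.

\begin{Lemma}\label{energysup}
Let $u$ be a weak supersolution in the admissible ball $B_1$, with $u\ge0$ in $B_1$. Let $d>0$, $v=u+d$ and
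\begin{equation}\label{numinus}
\nu(A)=d^{1-p}\int_{(A\cap B_{2/3})\times B_1^c}u_-(y)^{p-1}\,d\mu.
\end{equation}
Let $h\in C^1([d,\infty))$ be positive with a bounded negative derivative, and let $\Phi$ be a monotone function on $[d,\infty)$ with $h^p\le\Phi|h'|^{p-1}$ and $t^{p-1}h(t)\le\Phi(t)$. If $\delta$ and $\psi$ are associated with balls $D'\subset D\subset B_{2/3}$, then, with $c=c(p,\Lambda)$,
\begin{equation}\label{supest}
\begin{split}
&\int_D|h'(v)||\nabla v|^p\psi^p\,dx+\int_{D\times D^c}u_+(y)^{p-1}h(v(x))\psi(x)^p\,d\mu\\
&\qquad\le c\delta^{-p}\int_D\Phi(v)\,dx+cd^{p-1}\int h(v)\psi^p\,d\nu.
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
We test with the bounded function $\phi=h(v)\psi^p$. Then $0\le I_1+I_2+I_3$ in \eqref{split} with $B=D$.

\noindent\textbf{Estimate of $I_1$:} By \eqref{field} and Young's inequality,
\[
I_1\le-\frac1{2\Lambda}\int_D|h'(v)||\nabla v|^p\psi^p\,dx+c\delta^{-p}\int_D\Phi(v)\,dx.
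\]
\textbf{Estimate of $I_2$:} If $v(x)>v(y)$, we apply Lemma \ref{picone} on $[v(y),v(x)]$ with $S=\Phi(v(x))+\Phi(v(y))$, $\xi=\psi(x)$ and $\zeta=\psi(y)$. By symmetry and \eqref{cutest}, $I_2\le c\delta^{-p}\int_D\Phi(v)\,dx$.

\noindent\textbf{Estimate of $I_3$:} Let $x\in D$. Considering the cases $u(y)<0$, $0\le u(y)<2u(x)$ and $u(y)\ge2u(x)$ separately, we find
\[
\cA(u(x,y))\le2^p\big(u(x)^{p-1}+u_-(y)^{p-1}\big)-2^{1-p}u_+(y)^{p-1}.
\]
Now $u^{p-1}h(v)\le\Phi(v)$ in $D$ and $u_-=0$ in $B_1$. Hence \eqref{cutest} gives
\[
I_3\le c\delta^{-p}\int_D\Phi(v)\,dx+cd^{p-1}\int\phi\,d\nu-2^{2-p}\int_{D\times D^c}u_+(y)^{p-1}\phi(x)\,d\mu.
\]
Adding the three estimates proves \eqref{supest}.
\end{proof}

The next lemma turns these estimates into a gain of integrability. We let $\kappa=\frac n{n-p}$ if $p<n$. If $p\ge n$, then $\kappa$ may be any fixed number larger than $1$.

\begin{Lemma}\label{step}
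Let $\delta$ and $\psi$ be associated with $B_{\sigma'}$ and $B_\sigma$. Let $w\in W^{1,p}(B_\sigma)$ be nonnegative, and let $\nu$ vanish on Lebesgue null sets. Assume that $Q\ge\max\{\delta^{-p},\|\nu\|_\lambda\}$ and
\[
\int_{B_\sigma}|\nabla w|^p\psi^p\,dx\le Q\Big(\int_{B_\sigma}w^p\,dx+\int w^p\psi^p\,d\nu\Big).
\]
Then, with $c=c(n,p,\lambda,\kappa)$,
\[
\Big(\int_{B_{\sigma'}}w^{\kappa p}\,dx\Big)^{\frac1\kappa}\le cQ^{\frac{2p}\varepsilon}\int_{B_\sigma}w^p\,dx.
\]
\end{Lemma}

\begin{proof}
Note that $Q\ge1$. By the assumption and Lemma \ref{trace} with $f=w\psi$, there is $c_1\ge1$ such that
\[
\int|\nabla(w\psi)|^p\,dx\le c_1Q^2\Big(t^\varepsilon\int|\nabla(w\psi)|^p\,dx+t^{\varepsilon-p}\int_{B_\sigma}w^p\,dx\Big),\quad0<t\le1.
\]
Here we used $\varepsilon\le p$. We choose $t^\varepsilon=(2c_1Q^2)^{-1}$, absorb the first term on the right, and apply the Sobolev inequality in $W_0^{1,p}(B_1)$.
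\end{proof}

\section{Local boundedness}
We recall a special case of \cite[Lemma 1.1]{GG}.

\begin{Lemma}\label{absorb}
Let $f\ge0$ be bounded on $[T_0,T_1]$. If $f(\sigma')\le\frac12f(\sigma)+A(\sigma-\sigma')^{-\theta}$ for all $T_0\le\sigma'<\sigma\le T_1$, where $A,\theta>0$, then $f(T_0)\le c(\theta)A(T_1-T_0)^{-\theta}$.
\end{Lemma}

\begin{Theorem}\label{locbd}(\textbf{Local boundedness}).
Assume \eqref{M} with $\lambda$ as in \eqref{lambda}. If $u$ is a weak subsolution of \eqref{maineqn} in an admissible ball $B_r(x_0)$, then
\begin{equation}\label{locbdest}
\esssup_{B_{r/2}(x_0)}u\le c\Big(\fint_{B_r(x_0)}u_+^{p-1}\,dx\Big)^{\frac1{p-1}}+c\,\Tail(u_+;x_0,r).
\end{equation}
\end{Theorem}

\begin{proof}
We normalize the ball to be $B_1$ and assume that the right-hand side is finite. Let
\[
d>\Big(\int_{B_1}u_+^{p-1}\,dx\Big)^{\frac1{p-1}}+\Tail(u_+;0,1)\quad\text{and}\quad v=\max\{u,d\}.
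\]
Let $\frac12\le\sigma'<\sigma\le\frac23$, and let $\nu$ be the measure in Lemma \ref{energysub}. We apply Lemma \ref{morrey} and split $B_\sigma^c$ into $B_1\setminus B_\sigma$ and $B_1^c$. On the first part we use \eqref{basic} with $g(y)$. This gives
\[
\|\nu\|_\lambda\le c\delta^{-\lambda}d^{1-p}\int_{B_{\sigma-\delta}\times B_\sigma^c}u_+(y)^{p-1}\,d\mu
\le c\delta^{-\lambda}d^{1-p}\Big(\delta^{-p}\int_{B_1}u_+^{p-1}\,dx+\Tail(u_+;0,1)^{p-1}\Big).
\]
Thus $\|\nu\|_\lambda\le c\delta^{-n-p}$. By Lemma \ref{energysub}, Lemma \ref{step} applies with $Q=c\beta^p\delta^{-n-p}$. We set $q=p+\beta-1$ and let $m\to\infty$. Monotone convergence yields
\[
\|v\|_{L^{\kappa q}(B_{\sigma'})}\le\Big(\frac{cq}{\sigma-\sigma'}\Big)^{\frac\theta q}\|v\|_{L^q(B_\sigma)},\quad q\ge p,
\]
where $\theta=2p(n+p)/\varepsilon$. Iteration with the exponents $p\kappa^j$ and the radii $\sigma'+2^{-j}(\sigma-\sigma')$ gives
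\begin{equation}\label{supLp}
f(\sigma'):=\esssup_{B_{\sigma'}}v\le c(\sigma-\sigma')^{-\theta_1}\|v\|_{L^p(B_\sigma)}
\end{equation}
for some $\theta_1=\theta_1(n,p,\lambda)$. Since $v\in L^p(B_{2/3})$, the function $f$ is bounded on $[\frac12,\frac35]$. By the choice of $d$, we have $\|v\|_{L^p(B_\sigma)}^p\le cf(\sigma)d^{p-1}$. Hence \eqref{supLp} and Young's inequality imply
\[
f(\sigma')\le\tfrac12f(\sigma)+c(\sigma-\sigma')^{-\frac{p\theta_1}{p-1}}d,\quad\tfrac12\le\sigma'<\sigma\le\tfrac35.
\]
Lemma \ref{absorb} gives $f(\frac12)\le cd$, and we take the infimum over $d$.
\end{proof}

\section{Weak Harnack inequality}
Condition \eqref{M} is not assumed in this section. Weak Harnack inequalities for general jump measures are known \cite{CY,HY}. We need a version with the Morrey tail and with exponents above $p-1$, so we include a proof. It uses the following form of the John-Nirenberg lemma; see \cite[Theorem 7.21]{GT}.

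\begin{Lemma}\label{JN}
Let $B$ be a ball and $f\in W^{1,1}(B)$. If $\int_{B\cap B_\rho(z)}|\nabla f|\,dx\le A\rho^{n-1}$ for all balls $B_\rho(z)$, then $\fint_Be^{qf}\,dx\fint_Be^{-qf}\,dx\le c(n)$ for some $q=q(n,A)>0$.
\end{Lemma}

\begin{Theorem}\label{weak}(\textbf{Weak Harnack inequality}).
Let $\lambda$ be as in \eqref{lambda}, and let $l>0$ satisfy $l(n-p)<n(p-1)$. If $u$ is a weak supersolution of \eqref{maineqn} in an admissible ball $B_r(x_0)$ and $u\ge0$ in that ball, then
\[
\Big(\fint_{B_{r/2}(x_0)}u^l\,dx\Big)^{\frac1l}\le c\essinf_{B_{r/2}(x_0)}u+c\,\Tail_\lambda(u_-;x_0,r),
\]
where $c=c(n,p,\Lambda,\lambda,l)$.
\end{Theorem}

\begin{proof}
We normalize the ball to be $B_1$, assume that the tail is finite, and take $d>\Tail_\lambda(u_-;0,1)$ and $v=u+d$. Then the measure in \eqref{numinus} satisfies $\|\nu\|_\lambda\le1$. We have $l/\kappa<p-1$, provided that $\kappa$ is chosen large enough in the case $p\ge n$.

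Let $q\le l/\kappa$. We apply Lemma \ref{energysup} with $h(t)=t^{q+1-p}$ and $\Phi(t)=(1+(p-1-q)^{1-p})t^q$. Since $d^{p-1}h(v)\le v^q$, we obtain
\begin{equation}\label{power}
\int_Dv^{q-p}|\nabla v|^p\psi^p\,dx\le c\delta^{-p}\int_Dv^q\,dx+c\int v^q\psi^p\,d\nu,
\end{equation}
with $c$ independent of $q$.

\noindent\textbf{Step 1.} Take $q=0$, $D'=B_\rho(z)$ and $D=B_{2\rho}(z)\subset B_{2/3}$ in \eqref{power}. Then
\[
\int_{B_\rho(z)}|\nabla\log v|^p\,dx\le c(\rho^{n-p}+\rho^\lambda)\le c\rho^{n-p}.
\]
By H\"older's inequality, and a covering of $B_{3/5}$ when $\rho>\frac1{45}$, Lemma \ref{JN} applies to $\log v$ in $B_{3/5}$. Hence there is $q_1>0$, depending only on the data, such that
\begin{equation}\label{cross}
\int_{B_{3/5}}v^{q_1}\,dx\int_{B_{3/5}}v^{-q_1}\,dx\le c.
\end{equation}
\textbf{Step 2.} Let $q\ne0$ and $\frac12\le\sigma'<\sigma\le\frac35$. By \eqref{power}, Lemma \ref{step} applies to $w=v^{q/p}$ with $Q=c(1+|q|)^p\delta^{-p}$. Thus
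\begin{equation}\label{reverse}
\Big(\int_{B_{\sigma'}}v^{\kappa q}\,dx\Big)^{\frac1\kappa}\le c\Big(\frac{1+|q|}{\sigma-\sigma'}\Big)^{\frac{2p^2}\varepsilon}\int_{B_\sigma}v^q\,dx.
\end{equation}
Iterating with $q=-q_1\kappa^j$, $j=0,1,\dots$, we get $\esssup_{B_{1/2}}v^{-q_1}\le c\int_{B_{3/5}}v^{-q_1}\,dx$. Together with \eqref{cross}, this gives $\|v\|_{L^{q_1}(B_{3/5})}\le c\essinf_{B_{1/2}}v$.

Let $k\ge1$ be the least integer with $l\kappa^{-k}\le q_1$. We apply \eqref{reverse} with $q=l\kappa^{-k},\dots,l\kappa^{-1}$ on equally spaced radii between $\frac35$ and $\frac12$. With H\"older's inequality, we arrive at
\[
\|v\|_{L^l(B_{1/2})}\le c\|v\|_{L^{q_1}(B_{3/5})}\le c\essinf_{B_{1/2}}u+cd.
\]
Taking the infimum over $d$ completes the proof.
\end{proof}

\section{Oscillation estimates}
We derive H\"older continuity from Theorem \ref{weak} by the iteration scheme of Silvestre \cite{Si}.

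\begin{Theorem}\label{holder}(\textbf{H\"older continuity}).
Let $\lambda$ be as in \eqref{lambda}. There is $\alpha=\alpha(n,p,\Lambda,\lambda)>0$ such that every weak solution of \eqref{maineqn} in an admissible ball $B_r(x_0)$ satisfies
\begin{equation}\label{osc1}
\osc_{B_\rho(x_0)}u\le c\Big(\frac\rho r\Big)^\alpha\big(\|u\|_{L^\infty(B_r(x_0))}+\Tail_\lambda(u;x_0,r)\big),\quad0<\rho\le r.
\end{equation}
If \eqref{M} holds, then every weak solution in $\Omega$ is locally H\"older continuous, and
\begin{equation}\label{osc2}
\osc_{B_\rho(x_0)}u\le c\Big(\frac\rho r\Big)^\alpha\bigg(\Big(\fint_{B_{2r}(x_0)}|u|^{p-1}\,dx\Big)^{\frac1{p-1}}+\Tail(u;x_0,2r)\bigg)
\end{equation}
whenever $B_{2r}(x_0)$ is admissible and $0<\rho\le r$.
\end{Theorem}

\begin{proof}
Normalize $B_r(x_0)$ to be $B_1$. Let $L=\|u\|_{L^\infty(B_1)}+\Tail_\lambda(u;0,1)$, which we may assume to be finite, and let $\gamma=\min\{\frac12,\frac\varepsilon{p-1}\}$. For $\alpha\in(0,\gamma]$ and $j_0\in\mathbb{N}$ to be chosen, set $\rho_j=2^{-j}$ and $\omega_j=2^{1-\alpha(j-j_0)}L$. We construct nested intervals $[m_j,M_j]$ of length $\omega_j$ such that $m_j\le u\le M_j$ almost everywhere in $B_{\rho_j}$. This implies \eqref{osc1}. For $0\le j\le j_0$ we take $M_j=-m_j=\omega_j/2$.

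Suppose that the intervals have been constructed up to some $j\ge j_0$. One of the functions $u-m_j$ and $M_j-u$, which we call $g$, is at least $\omega_j/2$ on at least half of $B_{\rho_{j+1}}$. Since the intervals are nested,
\[
g_-\le\omega_{j-k}-\omega_j=(2^{k\alpha}-1)\omega_j\le4\alpha2^{k-1}\omega_j\quad\text{in }B_{2^k\rho_j},\quad1\le k\le j.
\]
Outside $B_1$ we have $g_-\le L+|u|$. Definition \ref{deftail} gives $\Tail_\lambda(u\chi_{B_1^c};0,\rho_j)\le\rho_j^{\varepsilon/(p-1)}L$. The remaining contributions are covered by Lemma \ref{growth} with $b=4\alpha\omega_j+\rho_jL$. Therefore
\[
\Tail_\lambda(g_-;0,\rho_j)\le c(\alpha\omega_j+\rho_j^\gamma L)\le c(\alpha+2^{-j_0\gamma})\omega_j.
\]
By Theorem \ref{weak} with $l=p-1$, there is $c_1\ge1$, independent of $\alpha$ and $j_0$, such that
\[
\omega_j\le c_1\essinf_{B_{\rho_{j+1}}}g+c_1(\alpha+2^{-j_0\gamma})\omega_j.
\]
Choose $\alpha$ and $j_0$ so that $\alpha$ and $2^{-j_0\gamma}$ are at most $1/(4c_1)$. Then $g\ge\omega_j/(2c_1)\ge\omega_j-\omega_{j+1}$ in $B_{\rho_{j+1}}$. We obtain the next interval by moving one endpoint inwards by $\omega_j-\omega_{j+1}$.

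Now assume \eqref{M}. Theorem \ref{locbd}, applied to $\pm u$ in $B_{2r}(x_0)$, bounds $\|u\|_{L^\infty(B_r(x_0))}$ by a constant times the last factor in \eqref{osc2}. By \eqref{tailcomp} and \eqref{basic}, the same bound holds for $\Tail_\lambda(u;x_0,r)$. This proves \eqref{osc2}. For fixed small $r$, that factor is locally bounded in $x_0$ by Definition \ref{defsol}, so $u$ is locally H\"older continuous.
\end{proof}

\section{Tail estimate}
In \cite[Lemma 6.1]{GK}, the tail of the positive part of a solution is bounded by its supremum. We bound it by the infimum, for supersolutions and without assuming \eqref{M}. This is the counterpart of the estimate for the Riesz measure of a superharmonic function in \cite{KM}.

\begin{Lemma}\label{tail}
Let $\lambda$ be as in \eqref{lambda}. If $u$ is a weak supersolution of \eqref{maineqn} in an admissible ball $B_r(x_0)$ and $u\ge0$ in that ball, then
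\[
\Tail\big(u_+;x_0,\tfrac r2\big)\le c\essinf_{B_{r/2}(x_0)}u+c\,\Tail_\lambda(u_-;x_0,r).
\]
\end{Lemma}

\begin{proof}
Normalize the ball to be $B_1$, and let $d>\essinf_{B_{1/2}}u+\Tail_\lambda(u_-;0,1)$ and $v=u+d$. The exponent $l=(1+\frac1n)(p-1)$ is allowed in Theorem \ref{weak}, so $\int_{B_{1/2}}(v/d)^l\,dx\le c$. The function
\[
h(t)=1+\Big(\frac dt\Big)^{\frac1n},\quad t\ge d,
\]
takes values in $[1,2]$. It satisfies the assumptions of Lemma \ref{energysup} with $\Phi(t)=c(n,p)d^{p-1}(t/d)^l$. We use \eqref{supest} with $D'=B_{3/8}$ and $D=B_{1/2}$ and discard the gradient term. Since $\|\nu\|_\lambda\le1$,
\[
\int_{B_{3/8}\times B_{1/2}^c}u_+(y)^{p-1}\,d\mu\le cd^{p-1}\bigg(\int_{B_{1/2}}\Big(\frac vd\Big)^l\,dx+\nu(B_{1/2})\bigg)\le cd^{p-1}.
\]
The claim follows by taking the infimum over $d$.
\end{proof}

\section{Harnack inequalities}

\begin{Theorem}\label{harnack}(\textbf{Harnack inequality}).
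Assume \eqref{M} with $\lambda$ as in \eqref{lambda}. If $u$ is a weak solution of \eqref{maineqn} in an admissible ball $B_{2r}(x_0)$ and $u\ge0$ in that ball, then
\begin{equation}\label{harnackest}
\esssup_{B_{r/2}(x_0)}u\le c\essinf_{B_r(x_0)}u+c\,\Tail(u_-;x_0,2r),
\end{equation}
where $c=c(n,p,\Lambda,\lambda,\Gamma)$.
\end{Theorem}

\begin{proof}
Theorem \ref{weak} with $l=p-1$ and Lemma \ref{tail}, both applied in $B_{2r}(x_0)$, give
\begin{equation}\label{both}
\Big(\fint_{B_r(x_0)}u^{p-1}\,dx\Big)^{\frac1{p-1}}+\Tail(u_+;x_0,r)\le c\essinf_{B_r(x_0)}u+c\,\Tail_\lambda(u_-;x_0,2r).
\end{equation}
We insert this in \eqref{locbdest} and use \eqref{tailcomp}.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}(\textbf{Characterization of the Harnack inequality}).
Let $1<p<\infty$, and assume \eqref{field} and \eqref{levy}. The following statements are equivalent.
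\begin{itemize}
\item[(i)] The measure $\mu$ satisfies \eqref{M} for some $\lambda>n-p$.
\item[(ii)] There is $c$ such that \eqref{locbdest} holds for every admissible ball $B_r(x_0)$ and every weak subsolution in it.
\item[(iii)] There is $c$ such that \eqref{harnackest} holds for every admissible ball $B_{2r}(x_0)$ and every weak solution in it that is nonnegative in it.
\item[(iv)] There is $H\ge1$ such that
\[
\esssup_{B_{r/2}(x_0)}u\le H\essinf_{B_{r/2}(x_0)}u
\]
for every admissible ball $B_{2r}(x_0)$ and every weak solution in it with $0\le u\le1$ in $\R^n$.
\end{itemize}
The constants in each statement depend only on $n,p,\Lambda$ and the constants in any one of the others.
\end{Theorem}

The key to the necessity of (i) is the next lemma. The sum in it is a discrete Wolff potential of the measure $A\mapsto\mu(A\times E)$.

\begin{Lemma}\label{wolff}
Assume (iv). Let $B_{2r}(x_0)$ be admissible, let $E\subset B_{2r}(x_0)^c$ be a Borel set, and put
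\[
a_j=\big((2^{-j}r)^{p-n}\mu(B_{2^{-j}r}(x_0)\times E)\big)^{\frac1{p-1}},\quad j=0,1,2,\dots.
\]
Then $a_0<\infty$ and $\sum_{j=0}^\infty a_j\le cHa_0$, where $c=c(n,p,\Lambda)$.
\end{Lemma}

\begin{proof}
By Remark \ref{scaling} we may assume that $x_0=0$, $r=1$ and $R_0\ge2$. Write $\rho_j=2^{-j}$. From \eqref{levy} we have
\begin{equation}\label{far}
\mu(A\times B_2^c)\le\Lambda|A|\quad\text{for }A\subset B_1,\quad\text{and hence}\quad a_j\le c\rho_j^{\frac p{p-1}}\le c2^{-j}.
\end{equation}
\textbf{Step 1.} We construct a solution in $B_1$ with exterior values $\chi_E$. For $v,\phi\in W_0^{1,p}(B_1)$, extended by zero, define $\langle Tv,\phi\rangle=\cE(v+\chi_E,\phi)$. Explicitly,
\begin{equation}\label{T}
\begin{split}
\langle Tv,\phi\rangle&=\int_{B_1}\ba(x,\nabla v)\cdot\nabla\phi\,dx+\int_{B_2\times B_2}\cA(v(x,y))(\phi(x)-\phi(y))\,d\mu\\
&\qquad+2\int_{B_1\times B_2^c}|v(x)-\chi_E(y)|^{p-2}(v(x)-\chi_E(y))\phi(x)\,d\mu.
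\end{split}
\end{equation}
By Lemma \ref{embed} and \eqref{far}, $T$ is a bounded operator from $W_0^{1,p}(B_1)$ to its dual. It is monotone, and it is hemicontinuous by dominated convergence. For $\phi=v$ the last integrand is at least $-|v(x)|$, so
\[
\langle Tv,v\rangle\ge\Lambda^{-1}\int_{B_1}|\nabla v|^p\,dx-2\Lambda\int_{B_1}|v|\,dx.
\]
Thus $T$ is coercive. A bounded, hemicontinuous, monotone and coercive operator from a separable reflexive Banach space to its dual is surjective \cite[Chapter 2, Theorem 2.1]{Li}. Hence there is $v$ with $Tv=0$.

For $\phi=\min\{v,0\}$ and for $\phi=(v-1)_+$, the last two integrands in \eqref{T} are nonnegative, so $\nabla\phi=0$. It follows that $u=v+\chi_E$ is a weak solution in $B_1$ with $0\le u\le1$ in $\R^n$. Set
\[
m=\essinf_{B_{1/4}}u\quad\text{and}\quad M=\esssup_{B_{1/4}}u.
\]
By (iv), applied in $B_1$, we have $M\le Hm$.

\noindent\textbf{Step 2.} We claim that $m\le ca_0$. Take $\phi=\min\{v,m\}$ in \eqref{T}. The second integrand is nonnegative. The third is nonnegative for $y\notin E$ and at least $-m$ for $y\in E$. Since $\phi=m$ in $B_{1/4}$, the Poincar\'e inequality gives
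\[
m^p\le c\int_{B_1}|\nabla\phi|^p\,dx\le cm\,\mu(B_1\times E)=cma_0^{p-1}.
\]
\textbf{Step 3.} We claim that $\sum_{j\ge3}a_j\le cM$. Let $m_0=0$ and $m_j=\essinf_{B_{\rho_j}}u$ for $j\ge1$. This sequence is nondecreasing and bounded by $M$. Fix $j\ge1$. For $1\le k<j$ we have $(u-m_j)_-\le m_j-m_{j-k}$ in $B_{2^k\rho_j}$, and $(u-m_j)_-\le m_j-m_0$ in all of $\R^n$. Lemma \ref{growth} therefore gives
\[
\Tail_n((u-m_j)_-;0,\rho_j)\le cb_j,\quad\text{where}\quad b_j=\sum_{k=1}^j2^{1-k}(m_j-m_{j-k}).
\]
We apply Lemma \ref{tail} with $\lambda=n$ to $u-m_j$ in $B_{\rho_j}$. Since $u-m_j=1-m_j$ on $E$, we obtain
\[
(1-m_j)a_{j+2}\le c\,\Tail((u-m_j)_+;0,\rho_{j+1})\le c(m_{j+1}-m_j)+cb_j.
\]
By \eqref{far}, $m_ja_{j+2}\le c2^{-j}M$, and consequently
\begin{equation}\label{aj}
a_{j+2}\le c(m_{j+1}-m_j)+cb_j+c2^{-j}M.
\end{equation}
For fixed $k$, telescoping gives $\sum_{j\ge k}(m_j-m_{j-k})\le kM$. Hence $\sum_{j\ge1}b_j\le M\sum_{k\ge1}k2^{1-k}=4M$. The claim follows by summing \eqref{aj} over $j\ge1$.

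Combining the three steps, we get $\sum_{j\ge3}a_j\le cM\le cHm\le cHa_0$. Finally, $a_1+a_2\le ca_0$ by the monotonicity of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, we may assume \eqref{lambda}. Then (ii) and (iii) follow from Theorems \ref{locbd} and \ref{harnack}. Clearly (iii) implies (iv). Estimate \eqref{both} with $\lambda=n$ does not require \eqref{M}, and its last term vanishes when $u\ge0$ in $\R^n$. Hence (ii) also implies (iv).

It remains to derive (i) from (iv). Fix an admissible ball $B_{2r}(x_0)$ and a Borel set $E\subset B_{2r}(x_0)^c$. Let $a_j$ be as in Lemma \ref{wolff}, and let $S_k=\sum_{j\ge k}a_j$, which is finite. For every $k\ge0$, the same set $E$ lies outside the admissible ball $B_{2^{1-k}r}(x_0)$. So Lemma \ref{wolff} also applies with the radius $2^{-k}r$. With $C=\max\{cH,2\}$, it gives
\[
S_k\le Ca_k=C(S_k-S_{k+1}),\quad\text{that is,}\quad S_{k+1}\le\Big(1-\frac1C\Big)S_k.
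\]
Thus $a_k\le C(1-1/C)^ka_0$. Define $\eta>0$ by $2^{-\eta}=(1-1/C)^{p-1}$, and let $\lambda=n-p+\eta$. Then
\[
\mu(B_{2^{-k}r}(x_0)\times E)\le C^{p-1}2^{-k\lambda}\mu(B_r(x_0)\times E),\quad k=0,1,2,\dots.
\]
Choosing $k$ with $2^{-k-1}r<\rho\le2^{-k}r$, we obtain \eqref{M} with $\Gamma=2^{|\lambda|}C^{p-1}$.
\end{proof}

Since (i) does not involve $\ba$, and since $(\mathrm{M}_0)$ always holds, we have the following consequence.

\begin{Corollary}\label{stable}(\textbf{Stability}).
If the Harnack inequality (iv) holds for one pair $(\ba,\mu)$, then (ii)--(iv) and \eqref{osc2} hold for every pair $(\ba',\mu')$ such that $\ba'$ satisfies \eqref{field} and $\mu'$ is symmetric with $C^{-1}\mu\le\mu'\le C\mu$ for some $C\ge1$. If $p>n$, they hold for every pair satisfying \eqref{field} and \eqref{levy}.
\end{Corollary}

\section{Examples}\label{secex}
In this section $\Omega=\R^n$, $R_0=2$ and $0<s<1$. We consider translation invariant measures
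\[
\int F\,d\mu=\int_{\R^n}\int_{\R^n}F(x,x+h)\,dN(h)\,dx,
\]
where $N$ is a symmetric measure on $\R^n\setminus\{0\}$. Condition \eqref{levy} holds for some $\Lambda$ precisely when $\int\min\{|h|,1\}^p\,dN<\infty$, and we assume this. By the Harnack inequality we mean any of the equivalent statements (iii) and (iv) of Theorem \ref{main}.

\begin{Corollary}\label{levycase}
The Harnack inequality holds if and only if there are $\lambda>n-p$ and $\Gamma\ge1$ such that
\begin{equation}\label{MN}
N(B_\rho(h))\le\Gamma\Big(\frac\rho r\Big)^\lambda N(B_r(h))\quad\text{whenever }0<\rho\le r\le1\text{ and }|h|\ge2r.
\end{equation}
\end{Corollary}

\begin{proof}
By symmetry, $\mu(B_\rho(x_0)\times E)=\int_EN(B_\rho(x_0-y))\,dy$. Thus \eqref{M} says that, for fixed $\rho$ and $r$, inequality \eqref{MN} holds for almost every $h$. To pass to every $h$, let $\rho<r'<r$ and choose $h_k\to h$ at which the inequality holds for the radii $\rho$ and $r'$. Then $N(B_\rho(h))\le\liminf_kN(B_\rho(h_k))$, and $B_{r'}(h_k)\subset B_r(h)$ for large $k$. Finally let $r'\to r$.
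\end{proof}

\begin{Example}[Jumps along subspaces]
Let $V_1,\dots,V_k$ be linear subspaces of dimension $m\ge1$, and let $N$ be the sum of the measures $|h|^{-m-ps}\,d\mathcal{H}^m$ restricted to $V_i$. For $|h|\ge2r$, the density is comparable to a constant on $B_r(h)$. If $\rho\le r/2$ and $B_\rho(h)$ meets $V_i$, then $B_r(h)\cap V_i$ contains an $m$-dimensional ball of radius $r/2$. Hence \eqref{MN} holds with $\lambda=m$. Taking $h\in V_1$ and letting $\rho\to0$ shows that no larger exponent is possible. The Harnack inequality therefore holds if and only if
\[
p>n-m.
\]
For the coordinate axes the condition is $p>n-1$. In particular, $-\Delta+\sum_{i=1}^n(-\partial_i^2)^s$ satisfies the Harnack inequality for $n=2$ and does not for $n\ge3$, whatever the value of $s$. For $m<n$ the measure has no density, so \eqref{UJS} is not available.
\end{Example}

\begin{Example}[Unbounded angular densities]
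Write $h=(h',h_n)$, let $0\le b<n-1$, and let
\[
dN=\Big(\frac{|h|}{|h'|}\Big)^b\frac{dh}{|h|^{n+ps}}.
\]
For $\rho\le|h|/2$ we have $N(B_\rho(h))\approx|h|^{b-n-ps}\rho^n(|h'|+\rho)^{-b}$. The largest exponent in \eqref{MN} is thus $\lambda=n-b$, and the Harnack inequality holds if and only if $b<p$. Condition \eqref{UJS} fails for every $b>0$.
\end{Example}

\begin{Example}[An upper bound alone]
Let $h_k=4ke_1$, $S=\bigcup_{k\ge1}\big(B_{1/k}(h_k)\cup B_{1/k}(-h_k)\big)$ and $dN=\chi_S(h)|h|^{-n-ps}\,dh$. Then $N(B_{1/k}(h_k))=N(B_1(h_k))>0$ for every $k$, so \eqref{MN} fails for every $\lambda>0$. The Harnack inequality holds if and only if $p>n$. Hence the lower bound on the kernel in \eqref{kernel} can be dropped without any replacement exactly when $p>n$.
\end{Example}

\end{document}
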